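\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\Xint#1{\mathchoice
 {\XXint\displaystyle\textstyle{#1}}
 {\XXint\textstyle\scriptstyle{#1}}
 {\XXint\scriptstyle\scriptscriptstyle{#1}}
 {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}
 \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$ }
 \vcenter{\hbox{$#2#3$ }}\kern-.6\wd0}}
\def\dashint{\Xint-}
\newcommand{\dBV}{\dot{\mathrm{BV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Limits at infinity for bounded variation functions]
{A short proof of the existence of limits at infinity for bounded variation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give a short proof of a theorem of Lahti and Nguyen: on a complete
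unbounded doubling space with a $1$-Poincar\'e inequality, the two approximate limits of a
function of finite total variation converge to a common real number along $1$-a.e.\ infinite
curve. The proof rounds the function to an integer-valued one. It needs nothing from the
theory of bounded variation functions beyond their definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Limits along infinite curves}

We begin with the Sobolev case. A function with an integrable upper gradient has finite
variation along $1$-a.e.\ infinite curve, and so it has a limit along that curve. Koskela and
Nguyen \cite{KN23} studied when this limit is independent of the curve. For a function $f$ in
the larger class $\dBV(X)$, even the existence of a limit is delicate, because the natural
representatives $f^\wedge$ and $f^\vee$ need not have integrable upper gradients. Lahti and
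Nguyen settled the matter with the following result, \cite[Theorem 1.3]{LN24}. The notation is
explained in Section \ref{sec-prelim}.

\begin{theorem}\label{thm-main}
Let $(X,d,\mu)$ be a complete unbounded metric measure space whose measure is doubling and
supports a $1$-Poincar\'e inequality, and let $f\in\dBV(X)$. Along $1$-a.e.\ infinite curve
$\gamma$, and hence along ${\rm AM}$-a.e.\ infinite curve, we have
\[
\lim_{t\to+\infty}f^\wedge(\gamma(t))=\lim_{t\to+\infty}f^\vee(\gamma(t))=c_\gamma
\quad\text{for some }c_\gamma\in\mathbb R.
\]
\end{theorem}

The proof in \cite{LN24}, the only one we know of, rests on three substantial results about the
fine structure of ${\rm BV}$ functions. These are the representation of the jump part of
$\|Df\|$ by the codimension one Hausdorff measure \cite{Am02,AMP04}, the quasi-semicontinuity
of $f^\wedge$ and $f^\vee$ \cite{LS17,La18}, and the uniform approximation by Sobolev functions
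on quasiopen sets where the jumps are small \cite[Proposition 5.2]{La20}.

Our purpose is to prove Theorem \ref{thm-main} without any of them. Capacities, quasiopen sets
and the jump set do not appear, and we do not even use that $\|Df\|$ is a measure. Apart from
basic properties of modulus and upper gradients, the tools are the $5r$-covering lemma, the
Lebesgue differentiation theorem and the maximal theorem in $L^2$.

\subsection{The method and related work}

We round $f$ to an integer-valued function $u\in\dBV(X)$ (Lemma \ref{lem-round}). Outside a
null set and a union of balls $B_j$ with $\sum_j\mu(B_j)/r_j<+\infty$, such a function takes
equal values at nearby points (Lemma \ref{lem-balls}). This union has density zero at
\emph{every} point of a tail of almost every infinite curve (Lemma \ref{lem-density}), and
approximate limits ignore sets of density zero. Hence $f^\wedge$ and $f^\vee$ stay within $1$
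of a fixed integer on the tail. Applying this to the multiples $nf$ gives the theorem.

The first two steps adapt known arguments. Lemma \ref{lem-round} is a form of the easy half of
the coarea formula, see \cite{FR60} and \cite[Proposition 4.2]{Mi03}; a decomposition by levels
also underlies \cite[Proposition 5.2]{La20}. Lemma \ref{lem-balls} combines the covering
argument behind the boxing inequality \cite{Gu60,KKST08} with the usual chain of balls
\cite{HK00}. Lemma \ref{lem-density} is what replaces the fine theory. Its closest relative
known to us is the fact that adding to a set its points of positive upper density does not
increase its $1$-capacity \cite[Lemma 3.1 and Proposition 3.3]{La17}. We prove the lemma by
bounding the density directly by a line integral, see \eqref{eq-key}. We have not seen this
bound elsewhere, although taking the maximal function of a root in order to remain in $L^1$ is
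a classical device \cite{FS72}.

\section{Preliminaries}\label{sec-prelim}

From now on $(X,d,\mu)$ is as in Theorem \ref{thm-main}. The measure $\mu$ is Borel regular,
and it is positive and finite on balls. Each ball $B=B(x,r)$ is open and comes with a specified
center and radius. We write $\tau B=B(x,\tau r)$ and
$v_B=\dashint_Bv\,d\mu=\mu(B)^{-1}\int_Bv\,d\mu$. The \emph{density} of a measurable set $E$ at
$x$ is $\lim_{r\to0}\mu(E\cap B(x,r))/\mu(B(x,r))$, when this limit exists.

\subsection{Infinite curves and modulus}

An \emph{infinite curve} is a locally rectifiable curve $\gamma:[0,+\infty)\to X$ that is
contained in no ball. It is parameterized by arc length, so that
$d(\gamma(s),\gamma(t))\le|s-t|$.

The \emph{$1$-modulus} of a curve family $\Gamma$ is the infimum of $\int_X\rho\,d\mu$ over
Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for all $\gamma\in\Gamma$. It is
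countably subadditive, and ``$1$-a.e.'' means outside a family of $1$-modulus zero. If
$g\in L^1(X)$ is nonnegative and Borel, then
\begin{equation}\label{eq-ae}
\int_\gamma g\,ds<+\infty\quad\text{for $1$-a.e.\ curve }\gamma,
\end{equation}
since $\varepsilon g$ is admissible for the remaining curves for every $\varepsilon>0$. The
\emph{${\rm AM}$-modulus} of $\Gamma$ is the infimum of $\liminf_i\int_X\rho_i\,d\mu$ over
sequences of Borel functions $\rho_i\ge0$ with $\liminf_i\int_\gamma\rho_i\,ds\ge1$ for all
$\gamma\in\Gamma$. Constant sequences show that it is at most the $1$-modulus, so it suffices
to prove Theorem \ref{thm-main} for $1$-a.e.\ curve.

\subsection{Doubling measures and Poincar\'e inequalities}

The \emph{doubling} condition says that $\mu(2B)\le C_d\,\mu(B)$ for all balls $B$. We use
three standard facts, see \cite[Chapters 1 and 2]{Hei01}.
\begin{itemize}
\item \emph{Covering lemma.} A family of balls with bounded radii has a countable disjoint
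subfamily $\{B_j\}$ such that the balls $5B_j$ cover the union of the whole family.
\item \emph{Differentiation theorem.} If $v\in L^1_{\rm loc}(X)$, then $v_{B(x,r)}\to v(x)$ as
$r\to0$ for $\mu$-a.e.\ $x$.
\item \emph{Maximal theorem.} If $v\in L^2(X)$, then the lower semicontinuous function
$Mv(x):=\sup_{B\ni x}\dashint_B|v|\,d\mu$ belongs to $L^2(X)$.
\end{itemize}

A measurable function $g\ge0$ is a \emph{$1$-weak upper gradient} of $v$ if
$|v(x)-v(y)|\le\int_\gamma g\,ds$ for $1$-a.e.\ compact rectifiable curve $\gamma$, where $x$
and $y$ are the endpoints of $\gamma$. If $g$ is integrable and $\varphi\in C^1(\mathbb R)$ is
Lipschitz, then $|\varphi'(v)|g$ is a $1$-weak upper gradient of $\varphi(v)$, by the chain
rule along curves. The \emph{$1$-Poincar\'e inequality} states that
\begin{equation}\label{eq-PI}
\dashint_B|v-v_B|\,d\mu\le C_P\,r\dashint_{\lambda B}g\,d\mu
\end{equation}
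for all balls $B=B(x,r)$, all $v\in L^1_{\rm loc}(X)$ and all $1$-weak upper gradients $g$ of
$v$, with fixed constants $C_P>0$ and $\lambda\ge1$. Requiring it only for upper gradients
gives the same condition. See \cite[Chapters 1, 2 and 4]{BB11} for these facts.

\subsection{Bounded variation functions}

The \emph{total variation} of $f\in L^1_{\rm loc}(X)$ is
\[
\|Df\|(X):=\inf\ \liminf_{i\to+\infty}\int_Xg_i\,d\mu,
\]
where the infimum is over all sequences $f_i\to f$ in $L^1_{\rm loc}(X)$ and all $1$-weak upper
gradients $g_i$ of $f_i$. We write $f\in\dBV(X)$ when it is finite, and we may take such an $f$
to be real-valued everywhere. The \emph{lower and upper approximate limits} of $f$ are
\begin{align*}
f^\wedge(x)&:=\sup\{a\in\mathbb R:\{f<a\}\text{ has density zero at }x\},\\
f^\vee(x)&:=\inf\{a\in\mathbb R:\{f>a\}\text{ has density zero at }x\}.
\end{align*}
They satisfy $f^\wedge\le f^\vee$.

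As $X$ is complete and doubling, closed balls are compact, and so convergence in
$L^1_{\rm loc}(X)$ is convergence in $L^1$ on every ball. Let $u\in\dBV(X)$, and let $D_j$ be
countably many balls, of radii $s_j$, such that the balls $\lambda D_j$ are disjoint. Then
\begin{equation}\label{eq-pack}
\sum_j\frac1{s_j}\int_{D_j}|u-u_{D_j}|\,d\mu\le C_P\|Du\|(X).
\end{equation}
Indeed, it is enough to treat finitely many balls. For these, apply \eqref{eq-PI} to each term
of a sequence approximating $u$, sum over $j$, and pass to the limit.

\section{Proof of Theorem \ref{thm-main}}

We first round $f$, after a suitable shift.

\begin{lemma}\label{lem-round}
For every $f\in\dBV(X)$ there is an integer-valued $u\in\dBV(X)$ with $|u-f|\le1$.
\end{lemma}

\begin{proof}
Take $f_i\to f$ in $L^1_{\rm loc}(X)$ and $\mu$-a.e., with $1$-weak upper gradients $g_i$ that
are bounded in $L^1(X)$. Let $\varphi_i\in C^1(\mathbb R)$ be nondecreasing, with $\varphi_i=0$
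on $[0,1-2^{-i}]$ and $\varphi_i(t+1)=\varphi_i(t)+1$ for all $t$. For $s\in[0,1)$, the function
$\varphi_i(f_i+s)$ has the $1$-weak upper gradient $\varphi_i'(f_i+s)g_i$. Since
$\int_0^1\varphi_i'(t+s)\,ds=1$ for all $t$, Fatou's lemma and Fubini's theorem give
\[
\int_0^1\Big(\liminf_{i\to+\infty}\int_X\varphi_i'(f_i+s)g_i\,d\mu\Big)ds
\le\liminf_{i\to+\infty}\int_Xg_i\,d\mu<+\infty.
\]
Fix $s$ such that the expression in parentheses is finite and $\mu(\{f+s\in\mathbb Z\})=0$; the
second requirement excludes only countably many $s$. Then
$\varphi_i(f_i+s)\to u:=\lfloor f+s\rfloor$ $\mu$-a.e. The convergence also holds in
$L^1_{\rm loc}(X)$, by dominated convergence applied to the functions $\varphi_i(f_i+s)-f_i$,
which are bounded by $2$. Thus $\|Du\|(X)<+\infty$.
\end{proof}

An integer-valued function can change its value only by oscillating by a definite amount on
some ball, and \eqref{eq-pack} controls such balls.

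\begin{lemma}\label{lem-balls}
Let $u\in\dBV(X)$ be integer-valued. There are a $\mu$-null set $N$ and countably many balls
$B_j$, of radii $r_j$, such that
\begin{equation}\label{eq-sum}
\sum_j\frac{\mu(B_j)}{r_j}<+\infty
\end{equation}
and $u(y)=u(z)$ whenever $y,z\notin N\cup\bigcup_jB_j$ and $d(y,z)<1$.
\end{lemma}

\begin{proof}
Call a ball $B$ of radius at most $2$ \emph{bad} if $\dashint_B|u-u_B|\,d\mu\ge1/(3C_d^2)$. By
the covering lemma there are bad balls $D_j$, of radii $s_j$, such that the balls $\lambda D_j$
are disjoint and the balls $B_j:=5\lambda D_j$ cover all bad balls. By \eqref{eq-pack} we have
$\sum_j\mu(D_j)/s_j<+\infty$, and doubling gives \eqref{eq-sum}. Let $N$ be the null set where
the conclusion of the differentiation theorem fails for $u$.

Given $y$ and $z$ as in the statement, consider the chain
\begin{equation}\label{eq-chain}
\dots,\ B(y,\tfrac14),\ B(y,\tfrac12),\ B(y,1),\ B(z,2),\ B(z,1),\ B(z,\tfrac12),\ \dots
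\end{equation}
Each ball $B$ of the chain contains $y$ or $z$, so it is not bad. Hence
\[
\operatorname{dist}(u_B,\mathbb Z)\le\dashint_B|u-u_B|\,d\mu<\frac13.
\]
Two consecutive balls can be named $B',B$ so that $B'\subset B\subset4B'$, and then
\[
|u_{B'}-u_B|\le C_d^2\dashint_B|u-u_B|\,d\mu<\frac13.
\]
So the integers nearest to $u_{B'}$ and $u_B$ differ by less than $1$. The integer nearest to
$u_B$ is therefore the same along the whole chain. The averages tend to $u(y)$ at one end and
to $u(z)$ at the other, whence $u(y)=u(z)$.
\end{proof}

The last lemma uses only the doubling condition.

\begin{lemma}\label{lem-density}
Let $G=\bigcup_jB_j$, where the balls $B_j$ satisfy \eqref{eq-sum}. For $1$-a.e.\ infinite
curve $\gamma$ there is $T\ge0$ such that $G$ has density zero at $\gamma(t)$ for every
$t\ge T$.
\end{lemma}

\begin{proof}
Set
\[
\rho:=\sum_j\frac{\chi_{3B_j}}{r_j}\qquad\text{and}\qquad g:=\big(M\sqrt\rho\,\big)^2.
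\]
Then $\rho\in L^1(X)$ by \eqref{eq-sum} and doubling, and so $g\in L^1(X)$ by the maximal
theorem. By \eqref{eq-ae}, for $1$-a.e.\ infinite curve $\gamma$ there is $T$ with
$\int_T^{+\infty}(\rho+g)(\gamma(s))\,ds<1$.

Let $t\ge T$. The point $\gamma(t)$ lies in no ball $2B_j$, since otherwise
$\gamma([t,t+r_j])\subset3B_j$ and $\int_t^{t+r_j}\rho(\gamma(s))\,ds\ge1$. Consequently, if
$B_j$ meets a ball $B=B(\gamma(t),r)$, then $r_j\le r$. Thus $\rho\ge1/r$ on $G\cap B$, and at
every point of $B$ we have
\[
g\ge\Big(\dashint_B\sqrt\rho\,d\mu\Big)^2\ge\frac1r\Big(\frac{\mu(G\cap B)}{\mu(B)}\Big)^2.
\]
Since $\gamma([t,t+r))\subset B$, integration gives
\begin{equation}\label{eq-key}
\Big(\frac{\mu(G\cap B(\gamma(t),r))}{\mu(B(\gamma(t),r))}\Big)^2
\le\int_t^{t+r}g(\gamma(s))\,ds.
\end{equation}
The right-hand side tends to $0$ as $r\to0$, because $g\circ\gamma$ is integrable on
$[T,+\infty)$.
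\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix an integer $n\ge1$. Lemma \ref{lem-round} gives an integer-valued $u\in\dBV(X)$ with
$|u-nf|\le1$. Let $E:=N\cup\bigcup_jB_j$ be the set given by Lemma \ref{lem-balls} for $u$. By
Lemma \ref{lem-density}, for $1$-a.e.\ infinite curve $\gamma$ there is $T$ such that $E$ has
density zero at $\gamma(t)$ for all $t\ge T$.

For $t\ge T$, the set $U_t:=B(\gamma(t),1/2)\setminus E$ has density one at $\gamma(t)$, and
$u$ takes a single value $k(t)$ on it by Lemma \ref{lem-balls}. If $t,t'\ge T$ and
$|t-t'|<1/2$, then $U_t$ and $U_{t'}$ both have density one at $\gamma(t)$, so they intersect
and $k(t)=k(t')$. Hence $k(t)$ equals one integer $k$ for all $t\ge T$. As $|nf-k|\le1$ on
$U_t$, the definition of the approximate limits yields
\begin{equation}\label{eq-trap}
\frac{k-1}{n}\le f^\wedge(\gamma(t))\le f^\vee(\gamma(t))\le\frac{k+1}{n}
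\qquad\text{for all }t\ge T.
\end{equation}
By countable subadditivity, $1$-a.e.\ infinite curve satisfies \eqref{eq-trap} for every $n$,
with $k$ and $T$ depending on $n$ and on the curve. By the Cauchy criterion,
$f^\wedge(\gamma(t))$ and $f^\vee(\gamma(t))$ then converge to the same real number.
\end{proof}

\begin{remark}
Completeness served only to identify $L^1_{\rm loc}(X)$, and convergence in it, with
integrability and $L^1$-convergence on every ball. If $L^1_{\rm loc}(X)$ is defined in the
latter way, then the theorem holds without completeness, by the same proof. Also, the
Poincar\'e inequality was applied only to balls of radius at most $2$.
\end{remark}

\end{document}
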